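\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\newcommand{\M}{\mathcal M}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Simple conformal algebras of arbitrary growth]{Simple associative and Jordan conformal algebras of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{conformal algebra, dual pair, Jordan algebra, Gel'fand--Kirillov dimension}
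\subjclass{16S99, 16P90, 17B69, 17C20}

\begin{abstract}
All simple associative and all simple Jordan conformal algebras over a field of characteristic zero are described in terms of ordinary simple algebras. Nothing is assumed about growth, the number of generators, units or idempotents. As an application, we list the finitely generated simple Jordan conformal algebras of linear growth.
\end{abstract}

\maketitle

\section{Introduction}

Conformal algebras were introduced by Kac \cite{K1} to axiomatize the singular part of the operator product expansion. Such an algebra is a module over $H=\Bbbk[D]$ whose multiplication $a_\lambda b$ depends polynomially on a parameter~$\lambda$. The simple conformal algebras that are finite, i.e., finitely generated over $H$, are known in the Lie \cite{DK}, associative \cite{K3} and Jordan \cite{Z1,KR} cases. In \cite[Section 6.3]{K2}, Kac asked for a classification of the simple conformal algebras of finite growth. He had Lie algebras in mind, but the question makes sense in any variety, and also without the growth condition.

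\smallskip\noindent
{\bf Problem.} Describe the infinite simple conformal algebras.
\smallskip

The current algebra $\Cur A$ is simple for every ordinary simple algebra $A$. A general solution can therefore only be a reduction to ordinary simple algebras.

In the associative case, Retakh \cite{Re1,Re2} obtained such a reduction for algebras with a conformal unit: they are differential algebras $\Diff(S,\delta)$. He deduced that the finitely generated unital simple algebras of Gel'fand--Kirillov dimension one are the algebras $\Cend_N$. A unit cannot be adjoined in general \cite{Ko3}, and further progress relied on linear growth. Zelmanov \cite{Z2} replaced the unit with an idempotent. Kolesnikov \cite{Ko2} removed the idempotent, using his conformal Burnside theorem \cite{Ko1}: a finitely generated simple associative conformal algebra of linear growth is isomorphic to some $\Cend_{N,Q}$. To our knowledge, no description of the non-unital simple algebras of faster growth has been available.

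We solve the Problem for associative and for Jordan algebras, with no finiteness conditions. Let $S$ be either a simple associative algebra with a locally nilpotent derivation $\delta$, or the algebra $S_0[z]$ with $S_0$ simple and $\delta=d/dz$. Let $(X,Y)$ be a dual pair of $S$-modules. The ``operators of rank one''
\[
\theta(x,y)_\lambda\colon\ x'\mapsto x\,e^{\lambda\delta}\pr{y}{x'},\qquad x,x'\in X,\ y\in Y,
\]
span over $H$ a simple associative conformal algebra. Our main result, Theorem~\ref{main}, says that \emph{every} simple associative conformal algebra is obtained in this way. The construction is modeled on Jacobson's description of simple rings with minimal one-sided ideals \cite{J}. We also decide when two such algebras are isomorphic (Theorem~\ref{iso}), and show that the conformal algebra has the same Gel'fand--Kirillov dimension as $S$ (Theorem~\ref{growth}). The theorem of \cite{Ko2} becomes the case $S=M_n(\Bbbk[z])$, and its new proof does not need the Burnside theorem.

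We then prove the conformal counterpart of Zelmanov's classification of simple Jordan algebras \cite{Z0}. A simple Jordan conformal algebra is a current algebra, or $C^{(+)}$, or the algebra of symmetric elements of $C$ under an involution, where $C$ is simple associative (Theorem~\ref{jordan}). For linear growth this gives an explicit list (Theorem~\ref{jordanlin}). Lie conformal algebras are not treated here.

\section{Conformal algebras and their representations}

The field $\Bbbk$ has characteristic zero, and it is algebraically closed only where we say so. Ordinary algebras need not have a unit. A polynomial with coefficients in a vector space $V$ is identified with a function on $\Bbbk$. By interpolation, its values and its coefficients span the same subspace.

\begin{lem}\label{shift}
If a $\Bbbk[\lambda]$-submodule of $V[\lambda]$ contains $w(\lambda+\beta)$ for all $\beta\in\Bbbk$, then it contains the coefficients of $w$.
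\end{lem}

\begin{proof}
It contains all derivatives of $w$, and $w^{(j)}(0)=\sum_i (-\lambda)^i w^{(i+j)}(\lambda)/i!$.
\end{proof}

\subsection{Conformal products}

A \emph{conformal algebra} \cite{K1} is an $H$-module $C$ with a bilinear map $C\times C\to C[\lambda]$ such that
\[
(Da)_\lambda b=-\lambda\, a_\lambda b,\qquad a_\lambda (Db)=(D+\lambda)\,a_\lambda b .
\]
Put $\{a_\lambda b\}=a_{-D-\lambda}b$. The polynomials $a_\lambda b$ and $\{a_\lambda b\}$ have the same degree, and their coefficients generate the same $H$-module. The algebra is \emph{associative} if $a_\lambda(b_\mu c)=(a_\lambda b)_{\lambda+\mu}c$. In this case \cite{K3}
\begin{align}
a_\lambda\{b_\mu c\}&=\{(a_\lambda b)_\mu c\},\label{c1}\\
\{\{a_\mu b\}_\lambda c\}&=\{a_{\lambda+\mu}(b_\mu c)\}.\label{c2}
\end{align}
Ideals and subalgebras are required to be $H$-submodules. An algebra is \emph{simple} if its product is non-zero and it has no ideals other than $0$ and itself. A simple algebra is spanned by the coefficients of its products. If it is associative, then its left and right annihilators are ideals, so they vanish.

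We need representations on spaces that carry no action of $D$.

\begin{defn}
Let $C$ be associative. A \emph{$C$-space} is a vector space $X$ with a bilinear map $C\times X\to X[\lambda]$ such that
\[
(Da)_\lambda x=-\lambda\,a_\lambda x,\qquad a_\lambda(b_\mu x)=(a_\lambda b)_{\lambda+\mu}x .
\]
For $X'\subseteq X$, we denote by $C\cdot X'$ the span of the coefficients of all $a_\lambda x$ with $a\in C$, $x\in X'$.
\end{defn}

These are the discrete modules over the annihilation algebra of $C$. The kernel of the action is an ideal of $C$.

\subsection{Differential algebras}

Let $S$ be an associative algebra with a locally nilpotent derivation $\delta$. We always write $\sigma_\lambda=e^{\lambda\delta}$. The \emph{differential algebra} $\Diff(S,\delta)$ \cite{Re1} is $H\otimes S$ with $a_\lambda b=a\,\sigma_\lambda(b)$ for $a,b\in S$. For $\delta=0$ this is the \emph{current algebra} $\Cur S$, which makes sense for non-associative $S$ too.

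The algebra $\Cend_N=\Diff(M_N(\Bbbk[z]),d/dz)=M_N(\Bbbk[D,z])$ acts faithfully on $\Bbbk[z]^N$ by
\begin{equation}\label{cend}
A(D,z)_\lambda v(z)=A(-\lambda,z)\,v(z+\lambda).
\end{equation}
For $Q\in M_N(\Bbbk[z])$ with $\det Q\ne0$, one puts $\Cend_{N,Q}=M_N(\Bbbk[D,z])\,Q(z-D)$; see \cite{BKL}.

We call $S$ \emph{$\delta$-simple} if $S^2\ne0$ and its only $\delta$-stable ideals are $0$ and $S$. The next lemma is in the spirit of Block's theorem \cite{Bl}; compare also \cite{Re2}.

\begin{lem}\label{dsimple}
Let $\delta$ be locally nilpotent. Then $S$ is $\delta$-simple if and only if

{\rm (I)} $S$ is simple, or

{\rm (II)} $S\simeq S_0[z]$, where $S_0$ is simple and $\delta=d/dz$.

\noindent
In case {\rm (II)}, every non-zero ideal contains $fS$ for some monic polynomial $f(z)$ over the centroid of $S_0$. In both cases $S$ is prime.
\end{lem}

\begin{proof}
Let $S$ be $\delta$-simple, and let $I$ be an ideal, $0\ne I\ne S$. Extend $\sigma_t$ to a $\Bbbk[t]$-linear automorphism of $S[t]$. The non-zero ideal $K=\sigma_t^{-1}(I[t])$ is stable under $\partial=\delta+d/dt$. So $K\cap S$ is a $\delta$-stable ideal inside $I$, and $K\cap S=0$.

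Let $n\ge1$ be the least degree of a non-zero element of $K$. The coefficients of $t^n$ in the elements of $K$ of degree at most $n$ form a non-zero $\delta$-stable ideal. Hence for every $a\in S$ there is a unique element
\[
g_a=at^n+c(a)t^{n-1}+\dots\in K .
\]
By uniqueness, $c$ is an endomorphism of the bimodule $S$, and $\partial g_a=g_{\delta a}$. The latter gives $\delta c+n=c\delta$. Thus $z=-c/n$ satisfies $\delta z-z\delta=1$. Since $\delta$ is locally nilpotent, $S=\bigoplus_{i\ge0}z^iS_0\simeq S_0[z]$, where $S_0=\ker\delta$. Every non-zero $\delta$-stable ideal of $S_0[z]$ meets $S_0$, so $S_0[z]$ is $\delta$-simple exactly when $S_0$ is simple.

Now let $I$ be a non-zero ideal of $S_0[z]$. The same argument on elements of least degree gives a monic $f$ with $fS_0\subseteq I$. Then $fS=S\cdot fS_0\subseteq I$. Primeness follows.
\end{proof}

\section{The conformal algebra of a dual pair}

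\begin{defn}
A \emph{datum} $\M=(S,\delta,X,Y)$ consists of
\begin{itemize}
\item a $\delta$-simple algebra $S$, where $\delta$ is locally nilpotent;
\item a right $S$-module $X=XS\ne0$ and a left $S$-module $Y=SY$;
\item a bimodule map $\pr{\cdot}{\cdot}\colon Y\otimes X\to S$ which is non-degenerate in each argument.
\end{itemize}
The datum is \emph{finitely generated} if the algebra $S$ and the modules $X$, $Y$ are.
\end{defn}

The span $\pr YX$ is a non-zero ideal of $S$, so
\begin{equation}\label{span}
S=\sum_{n\ge0}\delta^n\pr YX .
\end{equation}
Since $S$ is prime and the pairing is non-degenerate, $Xa=0$ implies $a=0$, and $xS=0$ implies $x=0$.

Make $\Hom(X,X[\lambda])$ an $H$-module by $(Dc)_\lambda=-\lambda c_\lambda$. Let $F(\M)$ be its $H$-submodule generated by the maps
\[
\theta(x,y)_\lambda x'=x\,\sigma_\lambda\pr y{x'},\qquad x\in X,\ y\in Y .
\]
Note that $\theta(x,Y)=0$ implies $x=0$, and $\theta(X,y)=0$ implies $y=0$. Define a product by $(a_\lambda b)_\mu x=a_\lambda(b_{\mu-\lambda}x)$. Direct substitution gives
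\begin{align}
\theta(x,y)_\lambda\theta(x',y')&=\theta\bigl(x\,\sigma_\lambda\pr y{x'},\,y'\bigr),\label{t1}\\
\theta(x,ay)&=\theta\bigl(x\,\sigma_{-D}(a),\,y\bigr),\qquad a\in S,\label{t2}\\
\{\theta(x,y)_\lambda\theta(x',y')\}&=\theta\bigl(x,\,\sigma_{-\lambda}(\pr y{x'})\,y'\bigr).\label{t3}
\end{align}
In \eqref{t2} the powers of $D$ are to be taken outside $\theta$. By \eqref{t1}, $F(\M)$ is an associative conformal algebra, $X$ is a faithful $F(\M)$-space, and
\begin{equation}\label{t4}
c_\lambda\theta(x,y)=\theta(c_\lambda x,y),\qquad c\in F(\M).
\end{equation}

\begin{prop}\label{Fsimple}
The algebra $F(\M)$ is simple.
\end{prop}

\begin{proof}
The product is non-zero by \eqref{span} and \eqref{t1}. Let $I\ne0$ be an ideal, and put $X'=\{x\mid\theta(x,Y)\subseteq I\}$. By \eqref{t4}, $X'\ne0$. Formula \eqref{t1} with $x\in X'$ shows that $X'S\subseteq X'$. So $\pr Y{X'}$ is a non-zero ideal, and $\sum_n\delta^n\pr Y{X'}=S$. Now \eqref{t1} with $x'\in X'$ gives $X=XS\subseteq X'$.
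\end{proof}

\begin{exmp}\label{excend}
Let $S=M_n(\Bbbk[z])$, $\delta=d/dz$, and let $\M$ be finitely generated. Non-degeneracy makes $X$ and $Y$ torsion-free over $\Bbbk[z]$. Hence
\[
X=M_{N\times n}(\Bbbk[z]),\qquad Y=M_{n\times N'}(\Bbbk[z]),\qquad \pr yx=yQx,
\]
and non-degeneracy forces $N=N'$, $\det Q\ne0$. By \eqref{cend}, $\theta(x,y)$ acts on each column as $x(z)y(z-D)Q(z-D)$. Therefore $F(\M)\simeq\Cend_{N,Q}$.
\end{exmp}

The two cases of Lemma \ref{dsimple} can be recognized intrinsically. As in \cite{Ko2}, let $A_0(C)$ be the ordinary algebra of operators $b\mapsto a_0b$ on $C$, where $a\in C$.

\begin{prop}\label{type}
The algebra $A_0(F(\M))$ is simple if and only if $S$ is simple.
\end{prop}

\begin{proof}
By \eqref{t4}, $A_0=A_0(F(\M))$ is isomorphic to the span of the operators $x'\mapsto x\pr y{x'}$ on $X$. If $S$ is simple, then $(S,0,X,Y)$ is a datum whose conformal algebra is $\Cur A_0$. So $A_0$ is simple by Proposition~\ref{Fsimple}.

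If $S=S_0[z]$, the operators $x'\mapsto xa\pr y{x'}$ with $a\in z^nS$ span a non-zero ideal $I_n$ of $A_0$. We have $\pr Y{I_nX}\subseteq z^nS$, whence $\bigcap_nI_n=0$.
\end{proof}

\section{Gel'fand--Kirillov dimension}

Let a conformal algebra $C$ be generated by a finite set, and let $C_n$ be the $H$-span of the coefficients of all products of at most $n$ generators. Following \cite{Re1}, put
\[
\GKdim C=\limsup_{n\to\infty}\log_n\rank C_n .
\]
This number is independent of the generators. For an arbitrary algebra one takes the supremum over finitely generated subalgebras. For a subspace $W$ of an ordinary algebra, write $W_n=W+\dots+W^n$.

\begin{thm}\label{growth}
For every datum, $\GKdim F(\M)=\GKdim S$. If $\M$ is finitely generated, then so is $F(\M)$.
\end{thm}

\begin{proof}
For finite-dimensional subspaces $X_0\subseteq X$, $Y_0\subseteq Y$, the space
\begin{equation}\label{V}
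V=\sum_{n\ge0}\delta^n\pr{Y_0}{X_0}
\end{equation}
is finite-dimensional. Let $C'$ be the subalgebra generated by $\theta(X_0,Y_0)$. By \eqref{t1},
\begin{equation}\label{Cn}
C'_{n+1}=H\,\theta(X_0+X_0V_n,\;Y_0).
\end{equation}
Every finite subset of $F(\M)$ lies in some $C'$. Hence $\GKdim F(\M)\le\GKdim S$.

Conversely, let $W\subseteq S$ be finite-dimensional and $\delta$-stable. By Lemma~\ref{dsimple}, $\pr YX\supseteq fS$, where $f=1$ in case (I). Choose $X_0$, $Y_0$ so that $fW\subseteq\pr{Y_0}{X_0}$ and $W\subseteq V$. Take bases $\{x_i\}$, $\{y_j\}$, $\{w_i\}$ of $X_0$, $Y_0$, $W$, and consider the maps
\begin{align*}
\pi&\colon H\otimes W_n\to\textstyle\bigoplus_{i,j}C'_{n+1}, & h\otimes a&\mapsto\bigl(h\,\theta(x_ia,y_j)\bigr)_{i,j},\\
\pi_0&\colon W_n\to\textstyle\bigoplus_{i,j}S, & a&\mapsto(w_iaw_j)_{i,j}.
\end{align*}
If $a(D)\in\ker\pi$, then $X_0\,a(-\lambda)\,\sigma_\lambda\pr{Y_0}{X}=0$. Pairing with $Y_0$ gives
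\[
(fW)\,a(-\lambda)\,\sigma_\lambda(fW)=0 .
\]
The operators $f(z)$ and $f(z+\lambda)$ are injective on $S[\lambda]$, and $\sigma_\lambda$ is invertible on $W[\lambda]$. So $Wa(-\lambda)W=0$, which means $\ker\pi\subseteq H\otimes\ker\pi_0$. Consequently,
\[
\dim X_0\,\dim Y_0\,\rank C'_{n+1}\ \ge\ \dim\pi_0(W_n)\ \ge\ \frac{\dim WW_nW}{(\dim W)^2}.
\]
Since $W_{n+2}=W_2+WW_nW$, we get $\GKdim F(\M)\ge\GKdim S$.

If $\M$ is finitely generated, choose $X_0,Y_0$ so that $X=X_0S$, $Y=SY_0$, and $V$ generates $S$. Then $C'=H\theta(X,Y_0)=F(\M)$ by \eqref{Cn} and \eqref{t2}.
\end{proof}

\section{Classification theorem}

Here is the main result of the paper.

\begin{thm}\label{main}
An associative conformal algebra $C$ is simple if and only if $C\simeq F(\M)$ for some datum $\M$. A simple algebra $C$ is finitely generated if and only if $\M$ can be chosen finitely generated.
\end{thm}

The ``if'' parts have been proved. From now on in this section, $C$ is a simple associative conformal algebra.

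In \cite{Re1}, the ordinary algebra is $A_0(C)$ and the derivation is supplied by the unit. Without a unit we look for $S$ elsewhere. Fix $b\in C$ and consider $X=C\cdot b$, without closing this space under $D$. For each $c\in C$, the degree of $x_\lambda c$ is bounded as $x$ ranges over $X$. Right multiplications on $X$ are thus polynomials in $\lambda$, and $d/d\lambda$ is a locally nilpotent derivation of the algebra that they and their derivatives generate. We axiomatize this situation, since it will also be needed for the isomorphism problem.

\begin{defn}
A \emph{frame} of $C$ consists of a $C$-space $X=C\cdot X\ne0$ and a subspace $Y\subseteq\Hom(X,C)$ with the following properties.

(F1) $y(c_\lambda x)=c_\lambda y(x)$ for all $y\in Y$, $c\in C$, $x\in X$.

(F2) For $y\in Y$ and $c\in C$, the map $y\ast_\lambda c\colon x\mapsto\{y(x)_\lambda c\}$ belongs to $Y[\lambda]$. The coefficients of all these polynomials span $Y$.

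(F3) If $Y(x)=0$, then $x=0$.
\end{defn}

\begin{lem}\label{exist}
The algebra $C$ has a frame.
\end{lem}

\begin{proof}
Take $0\ne b\in C$ and put $X=C\cdot b$. This is a non-zero $C$-subspace of $C$. It satisfies $C\cdot X=X$, because $C$ is spanned by products.

For $c\in C$, put $y^c_\lambda(x)=\{x_\lambda c\}$, $x\in X$. The space $X$ is spanned by the elements $a_\nu b$ with $\nu\in\Bbbk$, and
\[
\{(a_\nu b)_\lambda c\}=a_\nu\{b_\lambda c\}
\]
by \eqref{c1}. The degree in $\lambda$ is at most that of $b_\lambda c$. Hence $y_\lambda^c\in\Hom(X,C)[\lambda]$. Let $Y$ be the span of the coefficients of all $y^c_\lambda$. Then (F1) is \eqref{c1}. By \eqref{c2},
\begin{equation}\label{ystar}
y_\mu^{a}\ast_\lambda c=y_{\lambda+\mu}^{\,a_\mu c},
\end{equation}
which gives (F2). Finally, (F3) holds since the left annihilator of $C$ is zero.
\end{proof}

\begin{prop}\label{frame}
Every frame $(X,Y)$ extends to a datum $\M=(S,\delta,X,Y)$ such that $y(x)\mapsto\theta(x,y)$ defines an isomorphism $C\simeq F(\M)$.
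\end{prop}

\begin{proof}
If $X'\ne0$ is a $C$-subspace of $X$, then the $H$-span of $Y(X')$ is a non-zero ideal by (F1)--(F3). So
\begin{equation}\label{full}
C=H\,Y(X').
\end{equation}

\emph{Step 1: the ambient algebra.} Write the operators from $\End X$ on the right. Let $E$ consist of all $\rho\in(\End X)[\lambda]$ such that
\begin{equation}\label{E}
c_\mu\bigl(x\rho(\lambda)\bigr)=(c_\mu x)\,\rho(\lambda+\mu),\qquad c\in C,\ x\in X .
\end{equation}
This is a subalgebra stable under the locally nilpotent derivation $\delta=d/d\lambda$. Make $X$ a right $E$-module by $x\rho=x\rho(0)$. Then $x\,\sigma_\lambda(\rho)=x\rho(\lambda)$.

\emph{Step 2: the pairing.} Fix $y\in Y$. The polynomials $w\in X[\lambda]$ for which the degree of $y(x)_\lambda w(\lambda)$ is bounded independently of $x$ form a $\Bbbk[\lambda]$-submodule. For $\beta\in\Bbbk$ we have
\[
y(x)_\lambda(c_{\beta-\lambda}x')=(y(x)_\lambda c)_\beta\,x' .
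\]
By (F2), the submodule contains $c_{\beta-\lambda}x'$. By Lemma~\ref{shift}, it contains $C\cdot X=X$. We may therefore define $\pr y{x'}\in(\End X)[\lambda]$ by
\begin{equation}\label{pair}
x\,\pr y{x'}(\lambda)=y(x)_\lambda x' .
\end{equation}
It lies in $E$, since $c_\mu(y(x)_\lambda x')=y(c_\mu x)_{\lambda+\mu}x'$ by (F1). Relation \eqref{E} shows that $\pr y{x'\rho}=\pr y{x'}\rho$ for $\rho\in E$. Hence
\[
S=\sum_{n\ge0}\delta^n\pr YX=\sum_{\nu\in\Bbbk}\sigma_\nu\pr YX
\]
is a $\delta$-stable right ideal of $E$. By \eqref{full} and \eqref{pair},
\begin{equation}\label{XS}
X=C\cdot X=X'S\quad\text{for every non-zero $C$-subspace }X'\subseteq X .
\end{equation}
In particular, $X=XS$ and $S^2\ne0$.

\emph{Step 3: $S$ is $\delta$-simple.} Let $I\ne0$ be a $\delta$-stable ideal. A non-zero polynomial has a derivative that does not vanish at $0$, so $XI\ne0$. By \eqref{E}, $XI$ is a $C$-subspace. Then $X=XIS=XI$ by \eqref{XS}. It follows that $\pr YX=\pr YXI\subseteq I$, and $I=S$.

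\emph{Step 4: the module $Y$.} The algebra $E$ acts on $\Hom(X,C)$ on the left by
\begin{equation}\label{left}
(\rho y)(x)=\sum_i(-D)^i\,y(x\rho_i),\qquad\text{where }\rho=\sum_i\lambda^i\rho_i .
\end{equation}
For $y,y'\in Y$ and $\rho=\sigma_{-\nu}\pr{y'}{x'}$, property (F1) gives $(\rho y)(x)=y'(x)_{-D-\nu}\,y(x')$. That is,
\begin{equation}\label{SY}
\sigma_{-\nu}(\pr{y'}{x'})\,y=y'\ast_\nu y(x').
\end{equation}
By (F2) and \eqref{full}, $SY=Y$. From \eqref{left} we get $(\rho y)(x)_\lambda x'=y(x\rho(\lambda))_\lambda x'$, which means $\pr{\rho y}{x'}=\rho\pr y{x'}$ for $\rho\in S$.

\emph{Step 5: conclusion.} If $\pr Y{x'}=0$, then $C_\lambda x'=0$ by \eqref{full}. So $Y(x')$ lies in the right annihilator of $C$, and $x'=0$. The action of $C$ on $X$ is non-zero, hence faithful. Therefore $\pr yX=0$ implies $y=0$, and $\M$ is a datum. By \eqref{pair}, the element $y(x)$ acts on $X$ as $\theta(x,y)$. By \eqref{full}, the action identifies $C$ with $F(\M)$.
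\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{exist} and Proposition \ref{frame} give $C\simeq F(\M)$. Suppose that $C$ is generated by a finite set $B$. We show that this particular datum is finitely generated.

Choose finite-dimensional $X_0$, $Y_0$ such that $B\subseteq H\theta(X_0,Y_0)$, and such that $c_\lambda b\in X_0[\lambda]$ and $y^c_\lambda\in Y_0[\lambda]$ for all $c\in B$. Let $S'$ be the subalgebra generated by the space \eqref{V}. It is $\delta$-stable.

The space $X_0+X_0S'$ is stable under the action of $B$ and contains the coefficients of $c_\lambda b$, $c\in B$. So it equals $C\cdot b=X$. By \eqref{SY}, the space $Y_0+S'Y_0$ is stable under the operations $y\mapsto y\ast_\nu c$, $c\in B$. By \eqref{ystar}, it equals $Y$. Hence $\pr YX\subseteq S'$, and $S=S'$.
\end{proof}

The datum is unique up to a Morita context compatible with the derivations. Say that two data $\M_i=(S_i,\delta_i,X_i,Y_i)$, $i=1,2$, are \emph{linked} if there is a datum $(S,\delta,X,Y)$ of the block form
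\[
S=\begin{pmatrix}S_1&S_{12}\\ S_{21}&S_2\end{pmatrix},\qquad X=\begin{pmatrix}X_1&X_2\end{pmatrix},\qquad Y=\begin{pmatrix}Y_1\\ Y_2\end{pmatrix}.
\]
Here the products and the pairing obey the matrix rules, $\delta$ preserves the four blocks, and the structure induced on the $i$-th corner is $\M_i$.

\begin{thm}\label{iso}
The algebras $F(\M_1)$ and $F(\M_2)$ are isomorphic if and only if $\M_1$ and $\M_2$ are linked.
\end{thm}

\begin{proof}
Let $\M$ be a linking datum. By the matrix rules, $X_i$ is an $F(\M)$-subspace and $\theta(X_i,Y)=\theta(X_i,Y_i)$. By \eqref{t3} and \eqref{t4}, $H\theta(X_i,Y_i)$ is a non-zero ideal, so it is all of $F(\M)$. Restriction to $X_i$ thus maps the simple algebra $F(\M)$ onto $F(\M_i)$.

Conversely, identify both algebras with $C$. Put $X=X_1\oplus X_2$ and $Y=Y_1\oplus Y_2$, and let $y\in Y_i$ act by $y(x_1+x_2)=\theta(x_i,y)$. This is a frame by \eqref{span}, \eqref{t3} and \eqref{t4}. Apply Proposition~\ref{frame}. The projections $\varepsilon_i$ of $X$ onto $X_i$ are constant elements of $E$, and $\pr{Y_i}{X_j}\subseteq\varepsilon_iE\varepsilon_j$. So $S=\bigoplus_{i,j}\varepsilon_iS\varepsilon_j$ has the block form.

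Send $a\in S_i$ to the polynomial $x_1+x_2\mapsto x_i\,\sigma_\lambda(a)$. This embeds $S_i$ into $E$ and preserves the derivation and the pairing. By \eqref{span}, the image is $\varepsilon_iS\varepsilon_i$. The action on $X_i$ is the given one, and so is the action on $Y_i$, by \eqref{t2} and \eqref{left}.
\end{proof}

The next statement contains the theorem of \cite{Ko2}.

\begin{cor}\label{small}
Let $\Bbbk$ be algebraically closed, and let $C$ be finitely generated with $\GKdim C<3$.

{\rm (i)} If $A_0(C)$ is not simple, then $C\simeq\Cend_{N,Q}$, $\det Q\ne0$.

{\rm (ii)} If $A_0(C)$ is simple, then $C\simeq\Cur M_N(\Bbbk)$ or $\GKdim C\ge2$.

\noindent
In particular, $\GKdim C=1$ implies $C\simeq\Cend_{N,Q}$.
\end{cor}

\begin{proof}
An ordinary finitely generated algebra of Gel'fand--Kirillov dimension less than $2$ is a PI algebra, by Bergman's gap theorem \cite{KL} and \cite{SSW}. If it is simple, it is therefore $M_n(\Bbbk)$ \cite{Ro}.

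Write $C=F(\M)$ with $\M$ finitely generated, and use Proposition~\ref{type} and Theorem~\ref{growth}. If $S$ is simple and $\GKdim S<2$, then $S$, $X$, $Y$ are finite-dimensional. So $C$ is finite, and $C\simeq\Cur M_N(\Bbbk)$ by \cite{K3}.

Let $S=S_0[z]$. Then $S_0$ is generated by a finite-dimensional space $W$. Since $S_0^2=S_0$, we have $W\subseteq W^2+\dots+W^r$ for some $r$. Hence $W_n\subseteq W^n+\dots+W^{n+r}$, and $z^jW_n\subseteq(W+zW)_{n+r}$ for $j\le n$. It follows that $\GKdim S_0\le\GKdim S-1<2$. Thus $S_0$ is a matrix algebra, and Example~\ref{excend} applies.
\end{proof}

\begin{exmp}
Let $\Bbbk=\mathbb C$, and let $A=\mathbb C\langle p,q\mid pq-qp=1\rangle$ be the Weyl algebra. The algebra $\Diff(A[z],d/dz)$ shows that the bound $3$ in (i) is sharp.

Dual pairs are needed even when $A_0(C)$ is simple and has a unit. Let $\delta=\partial/\partial q$, let $X$ be a non-zero right ideal of $A$, and let $Y=\Hom_A(X,A)$. The resulting algebra $C$ is simple and finitely generated, with $\GKdim C=2$. Since $X$ is projective, $A_0(C)=\End_AX$ is a unital domain.

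Suppose that $e_\lambda e=e\ne0$. Then $e_\alpha e_\beta=e_{\alpha+\beta}$ on $X$, so $e_0=1$. Each $e_\alpha$ is thus a $\sigma_\alpha$-semilinear bijection, and $X\simeq\sigma_\alpha(X)$. By \cite{BW}, the isomorphism classes of non-zero right ideals correspond equivariantly to the points of the Calogero--Moser spaces. The one-particle space is a plane, on which $\sigma_\alpha$ acts by translations. For $X$ corresponding to a point of this plane, $C$ therefore has no non-zero idempotents. It is not a differential algebra either: $C\simeq\Diff(S',\delta')$ would give $S'\simeq A_0(C)$, and $1\in S'$ would be an idempotent.
\end{exmp}

\section{Jordan conformal algebras}

Recall how a multilinear identity in $x_1,\dots,x_m$ is transferred to conformal algebras (cf.\ \cite{Z1,KR}). Attach a variable $\lambda_i$ to $x_i$. Replace each product $uv$ of monomials by $u_\Lambda v$, where $\Lambda$ is the sum of the variables attached to $u$. Then eliminate $\lambda_m$ by $\sum\lambda_i=-D$. \emph{Jordan} conformal algebras are defined in this way by commutativity and the linearized Jordan identity.

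An associative conformal algebra $C$ with the product $\frac12(a_\lambda b+\{b_\lambda a\})$ is a Jordan conformal algebra $C^{(+)}$. An \emph{involution} of $C$ is an $H$-linear map $*$ such that $a^{**}=a$ and $(a_\lambda b)^*=\{b^*{}_\lambda a^*\}$. Its fixed points form a subalgebra $\Sym(C,*)$ of $C^{(+)}$. We call $C$ \emph{$*$-simple} if its product is non-zero and it has no proper non-zero $*$-stable ideals. Then either $C$ is simple, or $C=B\oplus B^*$ with $B$ simple and $\Sym(C,*)\simeq B^{(+)}$. Every simple $B$ occurs here, with $B^*$ the opposite algebra.

\begin{thm}\label{jordan}
A Jordan conformal algebra is simple if and only if it is isomorphic to one of the following:

{\rm (i)} $\Cur P$, where $P$ is a simple Jordan algebra;

{\rm (ii)} $F(\M)^{(+)}$, where $\M$ is a datum;

{\rm (iii)} $\Sym(F(\M),*)$, where $*$ is an involution of $F(\M)$.
\end{thm}

\begin{thm}\label{jordanlin}
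Let $\Bbbk$ be algebraically closed. The finitely generated simple Jordan conformal algebras of Gel'fand--Kirillov dimension one are exactly $\Cend_{N,Q}^{(+)}$ and $\Sym(\Cend_{N,Q},*)$, where $\det Q\ne0$.
\end{thm}

The involutions of $\Cend_{N,Q}$ are described in \cite{BKL}. To prove the theorems, we realize a simple conformal algebra by functions with values in an ordinary simple algebra, and apply Zelmanov's theorem to the latter. The main point is to show that an associative envelope is again conformal.

\subsection{Realizations by functions}

A \emph{realization} of a conformal algebra $L$ in an ordinary algebra $P$ is an injective linear map from $L$ to the space of functions $\Bbbk\to P$ such that
\begin{equation}\label{real}
(Da)(\alpha)=-\alpha\,a(\alpha),\qquad a(\alpha)b(\beta)=(a_\alpha b)(\alpha+\beta).
\end{equation}

\begin{lem}\label{realize}
A simple conformal algebra $L$ has a realization in a simple algebra $P$ which is spanned by the values $a(\alpha)$ and satisfies the multilinear identities of $L$. Likewise, a $*$-simple associative $L$ has such a realization in a $*$-simple algebra, with $a^*(\alpha)=a(\alpha)^*$.
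\end{lem}

\begin{proof}
Let $\mathcal E=\bigoplus_{\alpha\in\Bbbk}L/(D+\alpha)L$, and let $a(\alpha)$ be the class of $a$ in the summand with index $\alpha$. By sesquilinearity, \eqref{real} defines a product on $\mathcal E$. It satisfies the multilinear identities of $L$. For an ideal $I$ of $\mathcal E$, the elements of $L$ with all values in $I$ form an ideal $L_I$.

Choose $a$ and $\alpha$ with $a_\alpha L\ne0$; then $a(\alpha)\ne0$. If $a(\alpha)\in I$, then $a_\alpha L\subseteq L_I$, so $L_I=L$ and $I=\mathcal E$. By Zorn's lemma, $\mathcal E$ has a maximal ideal $I$. For it $L_I=0$, and we take $P=\mathcal E/I$. In the presence of an involution, use $*$-stable ideals.
\end{proof}

Let $U$ be an $H$-module of functions $\Bbbk\to P$, with $D$ acting as in \eqref{real}. A function $\Phi\colon\Bbbk^m\to P$ is \emph{$U$-regular} if it is a finite sum
\[
\Phi(\alpha_1,\dots,\alpha_m)=\sum_jh_j(\alpha_1,\dots,\alpha_m)\,u_j(\alpha_1+\dots+\alpha_m),
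\]
where $u_j\in U$ and $h_j$ are polynomials over $\Bbbk$. On the hyperplanes $\sum\alpha_i=\gamma$, such a function is a polynomial in $\alpha_1,\dots,\alpha_{m-1}$ of bounded degree. Its \emph{coefficients}, as functions of $\gamma$, lie in $U$. They span the same space as the \emph{sections}
\[
\gamma\mapsto\Phi(\beta_1,\dots,\beta_{m-1},\gamma-\beta_1-\dots-\beta_{m-1}),\qquad\beta_i\in\Bbbk .
\]
Every multilinear polynomial in $a_1(\alpha_1),\dots,a_m(\alpha_m)$, $a_i\in L$, is $L$-regular. When we write a multilinear expression in elements of $L$ without arguments, we mean this function.

\begin{lem}\label{current}
Let a simple conformal algebra $L$ be realized in an algebra $P$ over a field $\Gamma\supseteq\Bbbk$. Suppose there is a non-zero function $\zeta\colon\Bbbk\to\Gamma$ such that $\zeta(\alpha)b(\beta)$ is $L$-regular for every $b\in L$. Then $L\simeq\Cur P_0$ for a simple algebra $P_0$.
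\end{lem}

\begin{proof}
The functions $\zeta(\alpha)\zeta(\alpha')b(\beta)$ are $L$-regular too. Hence $p_\gamma(\alpha)=\zeta(\alpha)\zeta(\gamma-\alpha)$ is a polynomial in $\alpha$ of bounded degree. Let $N$ be the largest degree that occurs, and let $c(\gamma)$ be the coefficient of $\alpha^N$. Regrouping four factors, we find
\[
p_\gamma(\alpha)\,p_{\gamma'}(\alpha+\gamma')=p_0(\alpha)\,p_{\gamma+\gamma'}(\alpha+\gamma').
\]
The coefficients of $\alpha^{2N}$ give $c(\gamma)c(\gamma')=c(0)c(\gamma+\gamma')$. So $c(0)\ne0$, and $e=c/c(0)$ is a homomorphism $\Bbbk\to\Gamma^\times$.

By interpolation, $c$ is a $\Bbbk$-linear combination of functions $\gamma\mapsto\zeta(\beta)\zeta(\gamma-\beta)$. Therefore $c(\alpha)b(\beta)$ is $L$-regular. Its restriction to $\alpha+\beta=0$ shows that $\tilde b(\gamma)=e(-\gamma)b(\gamma)$ is a polynomial. The map $b\mapsto\tilde b$ is another realization, and it identifies $L$ with a subalgebra of $P[\gamma]=\Cur P$.

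The sections of $c(\alpha)b(\beta)$ show that $c(0)\tilde b(\gamma-\alpha)\in L$ for every $\alpha\in\Bbbk$. In particular, $c(0)L$ is a non-zero ideal of $L$, so $c(0)L=L$. Thus $L$ is stable under shifts. By Lemma~\ref{shift}, $L=P_0[\gamma]$ with $P_0=L\cap P$. The algebra $P_0$ is simple because $L$ is.
\end{proof}

\subsection{Symmetric elements}

In an ordinary associative algebra, write $x\circ y=\frac12(xy+yx)$. A \emph{tetrad} is an expression $x_1x_2x_3x_4+x_4x_3x_2x_1$. We use two classical facts. By Cohn's theorem \cite{Co}, $x_1\cdots x_n+x_n\cdots x_1$ is a Jordan polynomial in the $x_i$ and their tetrads. By Herstein's theorem \cite{He}, the symmetric elements of a $*$-simple algebra form a simple Jordan algebra.

The computations in the next proof are adapted from \cite{He}. For the growth of ordinary Jordan algebras, see \cite{Ma}. An element $c$ is \emph{central} if $c_\lambda a=\{a_\lambda c\}$ for all $a$.

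\begin{prop}\label{sym}
Let $C$ be a $*$-simple associative conformal algebra, and let $J=\Sym(C,*)$.

{\rm (i)} The algebra $J$ is simple.

{\rm (ii)} If $C$ has a non-zero central element, then $J$ is a current algebra.

{\rm (iii)} Otherwise, $J$ is finitely generated if and only if $C$ is, and then $\GKdim J=\GKdim C$.
\end{prop}

\begin{proof}
Realize $C$ in a $*$-simple algebra $R$ by Lemma~\ref{realize}. The values of $J$ span the simple Jordan algebra $P=\Sym(R,*)$. In particular, $J$ has non-zero product. Put $t(x)=x+x^*$.

(i) Let $U\ne0$ be an ideal of $J$. Take $v=u_1\circ u_2$ and $v'=u_3\circ u_4$ with $u_i\in U$. For symmetric $x$ we have $t(vx)=2v\circ x$, and for skew $x$ we have
\[
t(vx)=[u_1,x]\circ u_2+u_1\circ[u_2,x].
\]
So $t(vx)$ is $U$-regular for every $C$-regular $x$. With $h=t(yv)$, the identity
\[
t(yvv'x)=2\,t(v'x)\circ h-t(v'xh)-t(vy^*v'x)
\]
shows that $t(yvv'x)$ is $U$-regular for all $x,y\in C$.

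The $H$-span of the coefficients of all the functions $yvv'x$ is a $*$-stable ideal of $C$. It is non-zero, because the values of $U$ span $P$, and $P\circ P=P$. So it is $C$, and $J=t(C)\subseteq U$.

(ii) There is a non-zero central element $c$ that is symmetric or skew. If $c$ is skew and $c(\alpha)\ne0$, then $c(\alpha)^2\ne0$, so $c_\alpha c$ is non-zero, symmetric and central. The values of a symmetric central element lie in the symmetric part $\Gamma$ of the center of $R$, which is a field. Lemma~\ref{current} applies to $J$.

(iii) We first show that the subalgebra $C'$ generated by $J$ is $C$. For $h\in J$ and $x\in C$, the commutator $[h,x]$ is $C'$-regular, as is seen by splitting $x$ into symmetric and skew parts. By the Leibniz rule, the same holds for $h\in C'$. The identities
\[
[h,h']x=[h,h'x]-h'[h,x],\qquad y[h,h']x=\bigl[y,[h,h']x\bigr]+[h,h']xy
\]
show that $y[h,h']x$ is $C'$-regular for $h,h'\in J$ and $x,y\in C$. If $[P,P]\ne0$, then $C'$ contains a non-zero $*$-stable ideal, and $C'=C$.

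Suppose $[P,P]=0$. For $p\in P$, the derivation $d=\ad p$ of $R$ satisfies $d^2=0$. This gives $d(x)d(y)=0$, then $d(x)Rd(x)=0$, and so $d=0$. Hence $J$ is central, contrary to the assumption.

Thus $C$ is finitely generated if $J$ is. Conversely, let $C$ be finitely generated. It is then generated by a finite set $B\subset J$. By Cohn's theorem, $J$ is generated by $B$ and the coefficients of the tetrads of elements of $B$. For these generators,
\[
C_n\cap J\subseteq J_n\subseteq C_{4n}.
\]

It remains to bound the rank of the skew part $C_n^-$ of $C_n$. Let $N$ bound the degrees of $b_\lambda b'$ for $b,b'\in B$. For $b\in B$ and integers $m$ with $|m|\le N+1$, consider the maps
\begin{equation}\label{comm}
C_n^-\to C_{n+1}\cap J,\qquad c\mapsto\bigl(\gamma\mapsto[b(m),c(\gamma-m)]\bigr).
\end{equation}
Each is semilinear with respect to the automorphism $D\mapsto D+m$ of $H$. If their kernels have zero intersection, then $\rank C_n^-\le|B|(2N+3)\rank J_{n+1}$, which finishes the proof.

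Let $R'$ be the subalgebra generated by the elements $b(m)$ in \eqref{comm}. We claim that $a(l)\in R'$ for all $a\in C$ and $l\in\mathbb Z$. Since $C$ is spanned by products, $a$ is an $H$-linear combination of coefficients of words
\begin{equation}\label{word}
b_1(u_1)\,b_2(u_2-u_1)\cdots b_r(\gamma-u_{r-1})
\end{equation}
with $b_i\in B$ and $r\ge|l|$. Such a word has degree at most $N$ in each $u_i$. Put $\gamma=l$ and choose integers $0=v_0,v_1,\dots,v_r=l$ with $|v_i-v_{i-1}|\le1$. The values of the word at the points $u_i\in\{v_i,\dots,v_i+N\}$ lie in $R'$. By interpolation, so do its coefficients, and the claim follows.

If $c$ lies in all the kernels, then its values commute with $R'$. So the polynomial $l\mapsto[a(l),c(\gamma-l)]$ vanishes on $\mathbb Z$ for all $a$ and $\gamma$. Hence $c$ is central, and $c=0$.
\end{proof}

\subsection{Proofs of the theorems}

We use the following form of Zelmanov's theorem.

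\begin{thm}[\cite{Z0,McZ}; see also \cite{BZ}]\label{zel}
The free special Jordan algebra has a T-ideal $\mathcal T$ such that the tetrad of any four elements of $\mathcal T$ is a Jordan polynomial, and every simple Jordan algebra $P$ is one of the following:

{\rm (a)} a field $\Gamma$, or the algebra $\Gamma\oplus V$ of a non-degenerate symmetric bilinear form over a field $\Gamma$, where $\dim V\ge2$;

{\rm (b)} a $27$-dimensional central simple algebra over a field $\Gamma$;

{\rm (c)} a special algebra with $\mathcal T(P)\ne0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{jordan}]
The algebras (ii) and (iii) are simple by Proposition~\ref{sym}. A non-zero ideal of $\Cur P$ meets $P$, as the leading coefficients of products show. So the algebras (i) are simple too.

Conversely, let $J$ be simple, and realize it in a simple Jordan algebra $P$ by Lemma~\ref{realize}.

In cases (a) and (b) of Theorem~\ref{zel}, there is a multilinear polynomial $f$ over $\Bbbk$ such that $f(p_1,\dots,p_m,y)=g(p_1,\dots,p_m)\,y$ on $P$, where $g\ne0$ takes values in $\Gamma$. For a field, take $f=x_1y$. For a bilinear form, the associators span $V$, so we may take for $g$ the product of two associators. In case (b), the products of multiplication operators span $\End_\Gamma P$, and we substitute such products into a multilinear central polynomial of $27\times27$ matrices \cite{Ro}. A non-zero section $\zeta$ of some $g(a_1(\alpha_1),\dots,a_m(\alpha_m))$ satisfies the condition of Lemma~\ref{current}. So $J$ is of type (i).

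Consider case (c). Embed $P$ into an associative algebra $R$ with an involution that fixes $P$. This is possible since $R$ may be replaced by $R\oplus R^{\mathrm{op}}$.

\emph{Step 1: tetrads of elements of $J$ are $J$-regular.} The sections of the functions $f(a_1,\dots,a_m)$, where $f\in\mathcal T$ is multilinear and $a_i\in J$, span a non-zero ideal of $J$. So they span $J$. The tetrad of four such polynomials in disjoint sets of variables is a multilinear Jordan polynomial. Hence the tetrad of four sections is $J$-regular.

\emph{Step 2: for $a,b\in J$, the product $a(\alpha)b(\gamma-\alpha)$ in $R$ is a polynomial in $\alpha$ of degree bounded independently of $\gamma$.} A function on $\Bbbk$ is a polynomial of degree less than $N$ exactly when its divided differences of order $N$ vanish. Let $K_N\subseteq R$ be the span of all divided differences of order $N$ of the functions $\alpha\mapsto[a(\alpha),b(\gamma-\alpha)]$, $\gamma\in\Bbbk$. Then $K_{N+1}\subseteq K_N$.

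Let $c,d\in J$. The function
\[
[[a,b],c]=4\bigl(a\circ(b\circ c)-b\circ(a\circ c)\bigr)
\]
is $J$-regular. Hence $K_N$ commutes with all values of $c$, once $N$ is large. The function $[a,b]\circ[c,d]$ is a combination of tetrads, so it is $J$-regular by Step 1. Together these facts give, for $N$ large in terms of $c$ and $d$,
\begin{equation}\label{kill}
K_N\,[c(\beta),d(\beta')]=0,\qquad\beta,\beta'\in\Bbbk .
\end{equation}
Let $I$ be the set of $c\in J$ such that $K_N\,c(\Bbbk)=0$ for some $N$. By the commutation property, $I$ is an ideal of $J$. By \eqref{kill}, it contains the sections of all $[[c,d],c']$ with $c,d,c'\in J$. These are not all zero, since otherwise $P$ would be associative, hence a field, and this case has been treated. Therefore $I=J$.

It follows that $a(\alpha)b(\gamma-\alpha)c(\beta)$ and $c(\beta)a(\alpha)b(\gamma-\alpha)$ are polynomials in $\alpha$ of bounded degree. This holds for all $a,b,c\in J$. So every triple product
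\[
a(u)\,b(v-u)\,c(\gamma-v)
\]
is a polynomial of bounded degree in each of $u$ and $v$, and hence in both jointly. Since $J$ is spanned by products, any $b\in J$ is a finite sum of functions $\gamma\mapsto c(\beta)\circ d(\gamma-\beta)$. Then $a(\alpha)b(\gamma-\alpha)$ is a finite sum of terms
\[
\tfrac12\,a(\alpha)c(\beta)d(\gamma-\alpha-\beta)+\tfrac12\,a(\alpha)d(\gamma-\alpha-\beta)c(\beta),
\]
and the claim follows.

\emph{Step 3: the envelope.} By Step 2, every word \eqref{word} with $b_i\in J$ is a polynomial in $u_1,\dots,u_{r-1}$ of bounded degree. Let $C$ be the $H$-span of the coefficients of these words, regarded as functions of $\gamma$. Concatenation of words shows that \eqref{real} makes $C$ an associative conformal algebra, generated by $J$. The involution of $R$ reverses words, so it induces an involution of $C$. By Cohn's theorem and Step 1, the sum of a word and its reverse is $J$-regular. Hence $\Sym(C,*)=J$.

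Take a $*$-stable ideal $I'$ of $C$ maximal subject to $I'\cap J=0$. Any larger $*$-stable ideal contains $J$, so it is $C$. Thus $C/I'$ is $*$-simple and $\Sym(C/I',*)\simeq J$. By Theorem~\ref{main}, $J$ is of type (ii) or (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{jordanlin}]
Let $J$ be simple and finitely generated, with $\GKdim J=1$. Suppose $J=\Cur P$. Then $P$ is simple and finitely generated, and $\GKdim P=1$. By \cite{MZ}, a finitely generated semiprime Jordan algebra of Gel'fand--Kirillov dimension one is a finite module over its center. The center of $P$ is then a field, finitely generated as an algebra by the Artin--Tate argument. So it is $\Bbbk$, and $\dim P<\infty$, a contradiction.

By Theorem~\ref{jordan}, $J=\Sym(C,*)$ with $C$ $*$-simple. By Proposition~\ref{sym}, $C$ is finitely generated and $\GKdim C=1$. Apply Corollary~\ref{small} to $C$, or to $B$ if $C=B\oplus B^*$.

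Conversely, $\Cend_{N,Q}$ is simple, finitely generated and of Gel'fand--Kirillov dimension one, by Example~\ref{excend} and Theorem~\ref{growth}. It is not a current algebra, by Proposition~\ref{type}. By Lemmas \ref{realize} and \ref{current}, it has no non-zero central elements. The same is then true of its direct sum with the opposite algebra. By Proposition~\ref{sym}, the listed Jordan algebras are simple, finitely generated and of Gel'fand--Kirillov dimension one.
\end{proof}

\end{document}
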